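\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\entry}[1]{\par\medskip\textbf{#1}\ }

\begin{document}
\title{\textbf{A short proof of Amano's theorem on the 4-th multiple residue symbol}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: 11A15, 11R32.\\
Key words: R\'edei symbol, Milnor invariant, unipotent extension, weak approximation.}}

{\small \textbf{Abstract.} Amano attached to suitable primes $p_1,p_2,p_3$ an explicit Galois extension $K/\Q$ of degree $64$, ramified at these three prime numbers only. He proved that the splitting of a suitable fourth prime $p_4$ in $K$ is governed by the arithmetic Milnor invariant $\mu_2(1234)$. We give a short proof of this theorem, including the existence, Galois group and ramification of $K$. The proof needs no group presentation and no machine computation. It also removes Amano's assumptions that $p_1\equiv 5 \pmod 8$ and that $\Q(\sqrt{p_1})$ has class number one.}

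\heading{Introduction}

The Legendre symbol $\bigl(\frac{p_1}{p_2}\bigr)$ tells whether $p_2$ splits in $\Q(\sqrt{p_1})$. R\'edei's triple symbol $[p_1,p_2,p_3]$ of 1939 ([R]) tells whether $p_3$ splits completely in a dihedral field of degree $8$ attached to $p_1$ and $p_2$. Morishita ([Mo1], [Mo2]) recognized these symbols as the first two of a sequence of arithmetic Milnor invariants $\mu_2(12\cdots n)\in\F_2$. The invariant of length $n$ is tied to the group $N_n(\F_2)$ of upper unitriangular $n\times n$ matrices over $\F_2$.

Amano ([A2]) made the case $n=4$ explicit. From a point on a conic over $k=\Q(\sqrt{p_1})$ he built an $N_4(\F_2)$-extension $K/\Q$ in which exactly $p_1,p_2,p_3$ ramify, each with index $2$. He defined $[p_1,p_2,p_3,p_4]$ by the splitting of $p_4$ in $K$, and proved
\[
[p_1,p_2,p_3,p_4]=(-1)^{\mu_2(1234)}.
\]
Here the $p_i$ are congruent to $1$ modulo $4$ and their Legendre and R\'edei symbols are trivial. He assumed in addition that $p_1\equiv5\pmod 8$ and that $k$ has class number one.

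Our aim is to prove all of this more simply, and without the two additional assumptions (Theorems 3.1.3, 3.1.7 and 3.2.3). The argument differs from Amano's at three points.

(i) Amano starts from an arbitrary point on the conic and repairs it at $2$. This leads to two cases and to the unit groups modulo $4$ of two quartic fields. We choose the point by weak approximation, so that only a denominator has to be cleared.

(ii) Amano finds the Galois group from a presentation of $N_4(\F_2)$ obtained with GAP, and studies ramification afterwards. We first show that $K$ is the Galois closure of a quadratic extension of $\Q(\sqrt{p_1},\sqrt{p_3})$ with a single ramified finite prime. The degree, the group and the ramification indices are read off from this fact.

(iii) Amano computes the Magnus expansions of the relators in his presentation. We substitute nilpotent matrices into the Magnus expansion of a Frobenius element. This works for every choice of inertia generators.

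The conic and the field $K$ are Amano's, and our arguments at the odd primes in Theorem 3.1.3 and Lemma 3.1.5 are shortened forms of his. Other ingredients also have precedents. Min\'a\v{c} and T\^an ([MT1], see also [AMT]) describe $N_4(\F_2)$-extensions of general fields as Galois closures of quadratic extensions of biquadratic ones. The wreath products in (ii) are the Galois groups of the expansions of Smith ([Sm]) and Koymans--Pagano ([KP]). Their existence criterion, as stated in [KP], requires $2$ to split in the underlying multiquadratic field. The relation between Magnus expansions and unipotent matrices behind (iii) is standard ([Mo2], [E]), as is scaling a point on a conic to reduce ramification ([R], [St]). Without Amano's additional assumptions, $N_4(\F_2)$-extensions with restricted ramification were known to exist abstractly, through Koch's presentation of the relevant pro-$2$ group ([Mo2], [MT2]). Kuramoto ([Ku]) studies similar conics over $\Q(\sqrt p)$ for $p\equiv 5\pmod 8$ and narrow class number one.

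\medskip
\textit{Notation.} For a number field $L$, we write $\cO_L$ for its ring of integers and $v_\fq$ for the normalized valuation at a prime $\fq$. A finite prime is \textit{odd} if it does not divide $2$. An element of $\cO_L$ is \textit{primary} if it is prime to $2$ and congruent to a square modulo $4\cO_L$. We say that $a\in L^\times$ \textit{has conductor} $\fq$, for an odd prime $\fq$, if $\fq$ is ramified in $L(\sqrt a)/L$ and no other finite prime is. A bar denotes conjugation in a quadratic field, and $E_{ij}$ denotes a matrix unit.

Besides basic Galois, Kummer and ramification theory, the proofs use only the following classical facts.
\begin{itemize}
\item[(F1)] An odd prime $\fq$ ramifies in $L(\sqrt a)/L$ if and only if $v_\fq(a)$ is odd. If $a$ is primary, no prime over $2$ ramifies ([H, \S39]).
\item[(F2)] For a prime $p\equiv1\pmod4$, the narrow class number of $\Q(\sqrt p)$ is odd (genus theory, [H, Ch.~VII]). Thus this field has odd class number and a unit of norm $-1$, and each of its quadratic extensions is ramified at some finite prime.
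\item[(F3)] Let $a,b\in L^\times$. If $x^2-ay^2=b$ is solvable in every completion of $L$, then it is solvable in $L$ (Hasse--Minkowski, [O, \S66]). The projective conic is then isomorphic to $\mathbb{P}^1$, so a solution in $L$ can be chosen arbitrarily close to given local solutions at finitely many places.
\end{itemize}

\heading{\S 1\quad The R\'edei extension and the triple symbol}

This section contains our one lemma on units, followed by the definition of R\'edei's field and symbol.

\entry{1.1. Primary generators.} Let $p\equiv1\pmod4$ be a prime, let $k=\Q(\sqrt p)$, and let $h$ be the class number of $k$.

\entry{Lemma 1.1.1.} \textit{If $\mathfrak a\subset\cO_k$ is an ideal prime to $2$, then $\mathfrak a^h$ has a primary generator.}

\begin{proof}
Put $U=(\cO_k/4\cO_k)^\times$. The group $(\cO_k/2\cO_k)^\times$ has order $1$ or $3$, and the kernel of the reduction of $U$ onto it has order $4$ and exponent $2$. Hence $U^2$ has order $1$ or $3$ and index $4$, and $-1\notin U^2$. Let $\epsilon$ be a unit of norm $-1$. Elements of $\pm U^2$ have norm $1$ modulo $4$, so $\epsilon\notin\pm U^2$. Thus $\pm1,\pm\epsilon$ represent $U/U^2$, and any generator of $\mathfrak a^h$ becomes primary after multiplication by one of them.
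\end{proof}

\entry{1.2. R\'edei's field and symbol.} Let $q\equiv1\pmod4$ be another prime with $\bigl(\frac pq\bigr)=1$, and let $\fq$ be a prime of $k$ over $q$. Choose $\alpha\in\cO_k$ with
\[
\alpha\equiv1 \pmod{4\cO_k},\qquad (\alpha)=\fq^m\quad(m\text{ odd}). \tag{1.2.1}
\]
For instance, the cube of a primary generator of $\fq^h$ will do, since $h$ is odd and $U^2$ has order $1$ or $3$.

Write $\alpha=x+y\sqrt p$. The congruence says that $x,y\in\Z$, $y$ is even and $x-y\equiv1\pmod4$. It forces $\alpha\bar\alpha=+q^m$. Also $\gcd(x,y)=1$, because $\bar\fq\nmid\alpha$. So $\alpha$ satisfies R\'edei's normalization, and the elements (1.2.1) are those used in [A2]. The \textit{R\'edei extension} is
\[
k_{p,q}=\Q(\sqrt p,\sqrt q,\sqrt\alpha)=k(\sqrt\alpha,\sqrt{\bar\alpha}).
\]
By (F1), $\alpha$ has conductor $\fq$. If $\beta\in k^\times$ also has conductor $\fq$, then no finite prime ramifies in $k(\sqrt{\alpha\beta})/k$, so $\alpha\beta$ is a square by (F2). Therefore
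\[
k_{p,q}=k\Bigl(\sqrt\beta,\sqrt{\bar\beta}\Bigr)\quad\text{for every $\beta\in k^\times$ of conductor $\fq$ or $\bar\fq$.} \tag{1.2.2}
\]
In particular, $k_{p,q}$ does not depend on $\fq$ or $\alpha$. It is also symmetric in $p$ and $q$ ([R], [A1]), but we shall not need this.

\entry{Definition 1.2.3.} Let $p_1,p_2,p_3$ be distinct primes congruent to $1$ modulo $4$ which are quadratic residues of one another. The \textit{R\'edei symbol} $[p_1,p_2,p_3]$ is $1$ if $p_3$ splits completely in $k_{p_1,p_2}$, and $-1$ if not.

\heading{\S 2\quad Milnor invariants}

Here we recall Morishita's definition. We then show that any $N_{n+1}(\F_2)$-extension with the right ramification computes a Milnor invariant, once the shorter invariants vanish.

\entry{2.1. The definition.} Let $S=\{p_1,\dots,p_r\}$ be a set of primes congruent to $1$ modulo $4$. Let $\Q_S(2)$ be the maximal pro-$2$ extension of $\Q$ unramified outside $S\cup\{\infty\}$, with Galois group $G_S(2)$. For each $i$ choose a prime of $\Q_S(2)$ over $p_i$, a topological generator $\tau_i$ of its (tame) inertia group, and a Frobenius element $\sigma_i$. The $\tau_i$ generate $G_S(2)$ topologically, for otherwise they would fix a quadratic field, in which no prime number could ramify.

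Let $\hat F$ be the free pro-$2$ group on $x_1,\dots,x_r$. Define $\pi:\hat F\to G_S(2)$ by $\pi(x_i)=\tau_i$, and choose $y_j\in\pi^{-1}(\sigma_j)$. The Magnus embedding
\[
M_2:\hat F\longrightarrow\F_2\langle\langle X_1,\dots,X_r\rangle\rangle^\times
\]
into non-commutative power series is the continuous homomorphism with $M_2(x_i)=1+X_i$. The \textit{Milnor numbers} $\mu_2(Jj)\in\F_2$ are defined by
\[
M_2(y_j)=1+\sum_{J=(j_1\cdots j_l),\ l\ge1}\mu_2(Jj)\,X_{j_1}\cdots X_{j_l}. \tag{2.1.1}
\]
Everything below holds for all choices of $\tau_i$, $\sigma_j$ and $y_j$.

\entry{2.2. Milnor invariants and splitting.} The following notion collects the properties of a field that we need.

\entry{Definition 2.2.1.} Let $q_1,\dots,q_n$ be distinct primes congruent to $1$ modulo $4$. A Galois extension $K/\Q$ is \textit{of type} $(q_1,\dots,q_n)$ if
\begin{itemize}
\item[(a)] the prime numbers ramified in $K$ are exactly $q_1,\dots,q_n$, each with ramification index $2$;
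\item[(b)] $K$ contains every $\sqrt{q_a}$, and there is an isomorphism $\rho:\Gal(K/\Q)\to N_{n+1}(\F_2)$ with $g(\sqrt{q_a})=(-1)^{\rho(g)_{a,a+1}}\sqrt{q_a}$ for all $g$ and $a$.
\end{itemize}
For example, $\Q(\sqrt{q_1})$ is of type $(q_1)$.

\entry{Lemma 2.2.2.} \textit{Let $i_1,\dots,i_n,j$ be distinct indices, let $I=(i_1\cdots i_n)$, and let $K$ be of type $(p_{i_1},\dots,p_{i_n})$. Assume that $\mu_2(Jj)=0$ for every nonempty word $J$ in $i_1,\dots,i_n$ which has length less than $n$ and no two adjacent letters equal. Then $p_j$ splits completely in $K$ if and only if $\mu_2(Ij)=0$.}

\begin{proof}
Since $K\subset\Q_S(2)$, we may view $\rho$ as a representation of $G_S(2)$. Put $T_i=\rho(\tau_i)-1$. By (a), $T_i=0$ if $i$ does not occur in $I$, and $T_i^2=\rho(\tau_i)^2-1=0$ for all $i$. The element $\tau_i$ moves $\sqrt{p_l}$ exactly when $i=l$. So by (b), $(T_i)_{a,a+1}=1$ exactly when $i=i_a$.

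The $T_i$ are strictly upper triangular of size $n+1$. Hence any product of more than $n$ of them is zero, and
\[
T_{j_1}\cdots T_{j_n}=\Bigl(\prod_{a=1}^n(T_{j_a})_{a,a+1}\Bigr)E_{1,n+1}
=\begin{cases}E_{1,n+1}&\text{if }(j_1\cdots j_n)=I,\\0&\text{otherwise.}\end{cases}
\]
The substitution $X_i\mapsto T_i$ is thus a continuous ring homomorphism. It takes $M_2(f)$ to $\rho(\pi(f))$ for every $f\in\hat F$, since it does so for the generators $x_i$. Apply it to (2.1.1). In a term with $l<n$, either the coefficient vanishes by assumption, or the product contains a factor $T_i=0$ or $T_i^2=0$. What remains is
\[
\rho(\sigma_j)=1+\mu_2(Ij)E_{1,n+1}.
\]
As $p_j$ is unramified in $K$, the lemma follows.
\end{proof}

\heading{\S 3\quad The $N_4(\F_2)$-extension and the 4-th multiple residue symbol}

We now construct Amano's field and show that it is of type $(p_1,p_2,p_3)$. The formula for his symbol then follows from Lemma 2.2.2.

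\entry{3.1. Construction of the extension.} Let $p_1,p_2,p_3$ be distinct primes with
\[
p_i\equiv1\pmod4,\qquad\Bigl(\frac{p_i}{p_j}\Bigr)=1\quad(i\ne j),\qquad[p_1,p_2,p_3]=1. \tag{3.1.1}
\]
Put $k=\Q(\sqrt{p_1})$ and $k_{13}=k(\sqrt{p_3})$, and let $h$ be the class number of $k$. Fix a prime $\fp_2$ of $k$ over $p_2$, and an element $\alpha$ satisfying (1.2.1) with $\fq=\fp_2$.

\entry{Definition 3.1.2.} A triple $X,Y,Z\in\cO_k$ is \textit{admissible} if it satisfies (1), (2) and one of (3), (3$'$) below.
\begin{itemize}
\item[(1)] $X^2-p_3Y^2=\alpha Z^2$.
\item[(2)] The ideal $(X,Y,Z)$ is the square of an ideal.
\item[(3)] $X+Y\sqrt{p_3}$ is primary in $k_{13}$.
\item[(3$'$)] $X+Z\sqrt\alpha$ is primary in $k(\sqrt\alpha)$.
\end{itemize}

The triples of [A2, Theorem 3.1.6] are the admissible ones with $(X,Y,Z)=(1)$. His cases $(Z,2)=1$ and $(Y,2)=1$ are (3) and (3$'$). The next theorem shows that (3$'$) is never needed. We allow it only so that our results cover every field considered in [A2].

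\entry{Theorem 3.1.3.} \textit{There is a triple satisfying $(1)$, $(2)$ and $(3)$. If $h=1$, it can be chosen with $(X,Y,Z)=(1)$.}

\begin{proof}
The equation $x^2-p_3y^2=\alpha$ is solvable in every completion $k_v$.
\begin{itemize}
\item If $v$ is real or divides $p_2$, then $p_3$ is a square in $k_v$, so the left side takes all values.
\item If $v\mid p_3$, then $\alpha$ is a square in $k_v$, because $[p_1,p_2,p_3]=1$.
\item At any other odd prime, $p_3$ and $\alpha$ are units. There is a solution over the residue field, and it lifts by Hensel's lemma.
\item If $v\mid2$, put $x=1+2t$ and $y=2t$. The equation becomes $t+(1-p_3)t^2=(\alpha-1)/4$. This is linear modulo $v$, so Hensel's lemma gives an integral root $t$.
\end{itemize}
By (F3) there is a solution $x,y\in k$ such that $y\equiv0\pmod2$ and $x-y\equiv1\pmod4$ at each $v\mid2$. At the primes of $k_{13}$ over $2$ we then have
\[
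x+y\sqrt{p_3}=(x-y)+2y\cdot\frac{1+\sqrt{p_3}}2\equiv1\pmod4.
\]
The ideal $\fd=(1,x,y)^{-1}$ of $k$ is integral and prime to $2$. Let $Z$ be a primary generator of $\fd^h$ (Lemma 1.1.1), and put $X=Zx$, $Y=Zy$. Then (1) holds, and $(X,Y,Z)=\fd^{h-1}$. This ideal is integral, it is a square because $h$ is odd, and it is $(1)$ if $h=1$. Finally $X+Y\sqrt{p_3}\equiv Z\pmod{4\cO_{k_{13}}}$, which gives (3).
\end{proof}

\entry{Definition 3.1.4.} Take any admissible triple. Put $\theta=X+Y\sqrt{p_3}$ in case (3), and $\theta=2(X+Y\sqrt{p_3})$ in case (3$'$). Let $\theta_1=\theta$, and let $\theta_2,\theta_3,\theta_4$ be its conjugates under the sign changes of $\sqrt{p_3}$, of $\sqrt{p_1}$, and of both. We set
\[
K=k_{13}(\sqrt{\theta_1},\sqrt{\theta_2},\sqrt{\theta_3},\sqrt{\theta_4}).
\]

Let us check that this is the field of [A2, Definition 3.1.7]. Since $p_3$ is not a square in $k$, we have $Z\ne0$, and (1) gives
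\[
\theta_1\theta_2\in\alpha\,k^{\times2},\qquad\theta_1\theta_2\theta_3\theta_4\in p_2\,\Q^{\times2}. \tag{3.1.4.1}
\]
Hence $K=\Q(\sqrt{p_1},\sqrt{p_2},\sqrt{p_3},\sqrt{\theta_1\theta_2},\sqrt{\theta_1\theta_3},\sqrt{\theta_1})$, which is Amano's definition in case (3). In case (3$'$) he uses the same formula with $\theta'_{1,2}=X\pm Z\sqrt\alpha$ and $\theta'_{3,4}=\bar X\pm\bar Z\sqrt{\bar\alpha}$ in place of the $\theta_i$. We have $\theta_1'\theta_2'=p_3Y^2$ and $\theta_3'\theta_4'=p_3\bar Y^2$. So his field contains all four $\sqrt{\theta_i'}$, and for suitable choices of the roots
\[
\bigl(\sqrt{\theta_1'}\pm\sqrt{\theta_2'}\bigr)^2=\theta_{1,2},\qquad
\bigl(\sqrt{\theta_3'}\pm\sqrt{\theta_4'}\bigr)^2=\theta_{3,4}. \tag{3.1.4.2}
\]
Thus his field is again $K$.

\entry{Lemma 3.1.5.} \textit{The element $\theta$ has conductor $\fP$ for a prime $\fP$ of $k_{13}$ over $p_2$.}

\begin{proof}
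No prime over $2$ ramifies in $k_{13}(\sqrt\theta)/k_{13}$. In case (3) this is (F1). In case (3$'$), the elements $\alpha,\theta_1',\theta_2'$ are primary, and $\sqrt\theta\in k_{13}(\sqrt\alpha,\sqrt{\theta_1'},\sqrt{\theta_2'})$ by (3.1.4.2), so (F1) applies again.

It remains to show that $\theta$ has odd valuation at exactly one odd prime, and that this prime lies over $p_2$. Let $\fq$ be an odd prime of $k$. By (3.1.4.1), $v_\fq(\theta_1\theta_2)$ is odd if and only if $\fq=\fp_2$.

If $\fq=\fp_2$, then $\fq$ splits in $k_{13}$. The two valuations of $\theta$ over $\fq$ have odd sum, so exactly one of them is odd.

If $\fq\mid p_3$, then $\fq=\fQ^2$ in $k_{13}$, and $v_\fQ(\theta)=v_\fq(\theta_1\theta_2)$ is even.

For any other $\fq$, divide $X,Y,Z$ by an even power of a uniformizer so that they are $\fq$-integral and not all divisible by $\fq$. This is possible by (2), and it changes $\theta$ by a square. A prime $\fQ$ over $\fq$ cannot now divide both $\theta_1$ and $\theta_2$, since it would divide $X$ and $Y$, and then $Z$ by (1). So $v_\fQ(\theta)$ equals $0$ or $v_\fQ(\theta_1\theta_2)$, and is even.
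\end{proof}

The next proposition treats R\'edei's field and Amano's field together.

\entry{Proposition 3.1.6.} \textit{Let $n=2$ or $3$, and let $q_1,\dots,q_n$ be distinct primes congruent to $1$ modulo $4$. Put $L=\Q(\sqrt{q_1})$ if $n=2$ and $L=\Q(\sqrt{q_1},\sqrt{q_3})$ if $n=3$, and let $V=\Gal(L/\Q)$. Suppose that $q_2$ splits completely in $L$ and that $\xi\in L^\times$ has conductor $\fP$, where $\fP\mid q_2$. Then $M=L(\sqrt{s\xi}:s\in V)$ is of type $(q_1,\dots,q_n)$. Moreover, $N_{L/L'}(\xi)$ has conductor $\fP\cap L'$ for every subfield $L'$ of $L$.}

\begin{proof}
Clearly $M/\Q$ is Galois. Fix roots $r_s=\sqrt{s\xi}$. The element $s\xi$ has conductor $s\fP$, and the primes $s\fP$ are distinct. The valuations at these primes show that the $s\xi$ are independent modulo squares. Hence $A=\Gal(M/L)$ has an $\F_2$-basis $(e_s)_{s\in V}$, where $e_s$ changes the sign of $r_s$ only.

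The inertia group of $M/L$ is $\langle e_s\rangle$ at $s\fP$, and is trivial at all other finite primes. In $L/\Q$ the ramified prime numbers are the $q_a$ with $a\ne2$, each with index $2$. This proves (a).

The norm $N_{L/L'}(\xi)$ has a square root in $M$, where $2$ is unramified. Since $\fP$ has residue degree $1$, the only odd prime at which this norm has odd valuation is $\fP\cap L'$. This proves the last assertion. For $L'=\Q$ it shows that $r=\prod_s r_s$ generates $\Q(\sqrt{q_2})$.

We turn to (b). Any extension of $s\in V$ to $M$ sends each $r_t$ to $\pm r_{st}$. Correcting it by an element of $A$, we get a unique extension with $r_t\mapsto r_{st}$ for all $t$. These extensions form a copy of $V$, so $\Gal(M/\Q)=A\rtimes V$ with $se_ts^{-1}=e_{st}$.

Let $n=3$. For $s\in V$ write $s\sqrt{q_1}=(-1)^a\sqrt{q_1}$ and $s\sqrt{q_3}=(-1)^c\sqrt{q_3}$, and put
\[
\rho(s)=\begin{pmatrix}1&a&0&0\\0&1&0&0\\0&0&1&c\\0&0&0&1\end{pmatrix},\quad
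\rho(e_s)=\rho(s)(1+E_{23})\rho(s)^{-1}=\begin{pmatrix}1&0&a&ac\\0&1&1&c\\0&0&1&0\\0&0&0&1\end{pmatrix}.
\]
The group $N_4(\F_2)$ is the semidirect product of the normal subgroup of block matrices $\bigl(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\bigr)$, which is isomorphic to $\F_2^4$, and the block diagonal subgroup $\rho(V)$. The four $\rho(e_s)$ form a basis of the former, because the functions $1,a,c,ac$ on $\F_2^2$ are linearly independent. By construction $\rho(s)\rho(e_t)\rho(s)^{-1}=\rho(e_{st})$. So $\rho$ extends to an isomorphism $A\rtimes V\to N_4(\F_2)$.

The entries $(1,2)$ and $(3,4)$ of $\rho$ give the action on $\sqrt{q_1}$ and $\sqrt{q_3}$. The entry $(2,3)$ gives the action on $\sqrt{q_2}$, because $V$ fixes $r$ and each $e_s$ changes its sign. For $n=2$, delete the last row and column of both matrices and argue in the same way with the functions $1,a$.
\end{proof}

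\entry{Theorem 3.1.7.} \textit{$(1)$ Every R\'edei extension $k_{p,q}$ is of type $(p,q)$.}

\textit{$(2)$ For every admissible triple, $K$ is of type $(p_1,p_2,p_3)$. In particular, $K/\Q$ is Galois of degree $64$ with group $N_4(\F_2)$, and the prime numbers ramified in $K$ are $p_1,p_2,p_3$, each with index $2$. Furthermore,}
\[
K=\Q(\sqrt{\theta_1},\sqrt{\theta_2},\sqrt{\theta_3},\sqrt{\theta_4})=k_{p_1,p_2}\,k_{p_3,p_2}(\sqrt\theta).
\]

\begin{proof}
The assertions on types follow from Proposition 3.1.6, applied to an element (1.2.1) and, by Lemma 3.1.5, to $\theta$. The $\theta_i$ have distinct conductors, so $\theta$ generates $k_{13}$. This gives the first equality. The norms of $\theta$ to $\Q(\sqrt{p_1})$ and $\Q(\sqrt{p_3})$ are $\theta_1\theta_2$ and $\theta_1\theta_3$. By Proposition 3.1.6 and (1.2.2),
\[
k_{p_1,p_2}=\Q(\sqrt{p_1},\sqrt{\theta_1\theta_2},\sqrt{\theta_3\theta_4}),\qquad
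k_{p_3,p_2}=\Q(\sqrt{p_3},\sqrt{\theta_1\theta_3},\sqrt{\theta_2\theta_4}),
\]
which gives the second.
\end{proof}

\entry{3.2. The symbol and the Milnor invariant.} Let $S=\{p_1,p_2,p_3,p_4\}$ consist of four primes such that, for all distinct $i,j,l$,
\[
p_i\equiv1\pmod4,\qquad\Bigl(\frac{p_i}{p_j}\Bigr)=1,\qquad[p_i,p_j,p_l]=1. \tag{3.2.1}
\]
Let $K$ be the field attached to any admissible triple for $p_1,p_2,p_3$. Such a triple exists by Theorem 3.1.3.

\entry{Definition 3.2.2.} Following [A2], the \textit{4-th multiple residue symbol} $[p_1,p_2,p_3,p_4]$ is $1$ if $p_4$ splits completely in $K$, and $-1$ if not.

\entry{Theorem 3.2.3.} \textit{Under the assumption $(3.2.1)$ alone,}
\[
[p_1,p_2,p_3,p_4]=(-1)^{\mu_2(1234)}.
\]

\begin{proof}
We apply Lemma 2.2.2 three times. Let $i,j\in\{1,2,3\}$ be distinct. The prime $p_4$ splits in $\Q(\sqrt{p_i})$, which is of type $(p_i)$, so $\mu_2(i4)=0$ for each $i$. It splits completely in $k_{p_i,p_j}$, which is of type $(p_i,p_j)$, so $\mu_2(ij4)=0$. The hypothesis of the lemma now holds for $I=(123)$, and $K$ is of type $(p_1,p_2,p_3)$. Hence $p_4$ splits completely in $K$ if and only if $\mu_2(1234)=0$.
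\end{proof}

The left side involves only the choices made in 3.1, and the right side only those made in 2.1. So both sides are independent of all choices.

\entry{Example 3.2.4.} Consider the primes $(5,8081,101,449)$ of [A2, Example 3.2.6], with $\alpha=241+100\sqrt5$. The point $(x,y)=(25+2\sqrt5,\,2)$ satisfies the congruences in the proof of Theorem 3.1.3. We may take $Z=1$, which gives Amano's $\theta=25+2\sqrt5+2\sqrt{101}$. Modulo $449$ we have $118^2\equiv5$ and $185^2\equiv101$. At the corresponding prime of $k_{13}$, $\theta$ reduces to $182=2\cdot7\cdot13$. Here $2$ and $7$ are squares modulo $449$ and $13$ is not. So the symbol is $-1$, in agreement with [A2].

\entry{Remark 3.2.5.} The R\'edei extension is determined by its Galois group and ramification ([A1]). In contrast, the type $(p_1,p_2,p_3)$ does not determine a field. Let $\beta\in k$ satisfy (1.2.1) for the pair $(p_1,p_3)$. It is primary and generates the square of an ideal of $k_{13}$. So $\beta\theta$ also has conductor $\fP$, and Proposition 3.1.6 gives a field $K'$ of type $(p_1,p_2,p_3)$.

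If $K'=K$, then $\beta$ is a product of some of the $\theta_i$ modulo squares in $k_{13}$, and the valuations over $p_2$ force this product to be empty. But $\beta$ is not a square in $k_{13}$, since $\beta$ and $p_3\beta$ each have odd valuation at a prime of $k$ over $p_3$. Hence $K'\ne K$. By Lemma 2.2.2, the two fields nevertheless define the same symbol for every $p_4$ satisfying (3.2.1).

\end{document}
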